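\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathop{\mathbb{E}}}

\title{$O(\textrm{congestion}+\textrm{dilation})$ packet routing by repeated halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leighton, Maggs and Rao proved that packets with prescribed paths can be delivered in $O(C+D)$ steps using edge buffers of constant size. Here the \emph{congestion} $C$ is the largest number of paths through one edge, and the \emph{dilation} $D$ is the length of a longest path. We give a short proof that consists of one lemma, applied repeatedly. Crossing times are allowed to be real numbers. The lemma halves the time scale on which they are evenly spread, by adding a delay that changes slowly along each path. The buffer bound follows from this slow change and needs no construction of its own.

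We also give explicit instances that require $\frac43(C+D)-2$ steps. This simplifies and strengthens the probabilistic $(1+\varepsilon)(C+D)$ lower bound of Rothvo\ss.
\end{abstract}

\section{Introduction}

In \emph{store-and-forward routing}, several packets compete for the links of a network, and a schedule must decide who goes first. We are given a directed graph $G=(V,E)$ and paths $P_1,\ldots,P_k$, one for each packet. Loops, parallel edges and repeated nodes are allowed, but no path contains an edge twice. In each step $1,2,\ldots$ a packet either crosses its next edge or waits, and no two packets may cross the same edge in the same step. The \emph{makespan} is the step in which the last packet arrives. Between two consecutive edges of its path, a packet occupies the \emph{edge buffer} of the second one. Before its first edge and after its last, it needs no buffer space.

The makespan is at least the \emph{congestion} $C:=\max_{e}|\{i : e\in P_i\}|$ and at least the \emph{dilation} $D:=\max_i|P_i|$. Leighton, Maggs and Rao~\cite{LMR94} showed that makespan $O(C+D)$ can always be achieved, even with buffers of constant size.

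The simplest proof that we know of is due to Rothvo\ss~\cite{Rot13}. It dissects each path into a hierarchy of blocks with random waiting times. These are fixed level by level, while the expected load, conditioned on the fixed levels, is kept under control. Bounded buffers require a second construction: the blocks are shifted, the edges are distributed among the levels, and the main lemma is proved again using two levels at once.

In this paper we prove the full theorem, including the buffer bound (Theorem~\ref{thm:main}), from a single step. We maintain real crossing times such that every edge is crossed at most $m+m^{2/3}$ times in any time window of length $m$. This is trivial for $m=C$, and Lemma~\ref{lem:halving} passes from $m$ to $m/2$. Once $m$ is a constant, we round the times down. The delay that the lemma adds has two features. It is \emph{exactly} uniform on $[0,m]$ at every edge, so expected loads are computed in one line. It also changes by at most $2/m$ from one edge to the next, and these changes form a geometric series, so no packet ever stops for long. We need no hierarchy of blocks, no conditioning, no padding of the instance and no divisibility assumptions. As in~\cite{Rot13}, the constants are large and we do not optimize them.

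Answering a question stated by Wiese~\cite{Wie11}, Rothvo\ss\ also showed that some instances need $(1+\varepsilon)(C+D)$ steps, with $\varepsilon=10^{-5}$. His proof takes a union bound over all routing strategies for randomly chosen paths. We obtain the factor $\frac43-o(1)$ from an explicit instance, in which fast packets must either overtake a slow one or queue behind it (Theorem~\ref{thm:lower}).

\subsection{Related Work}

Our overall plan is that of~\cite{LMR94}: start from an infeasible schedule, add random delays, and use the Local Lemma to control the congestion in shorter and shorter time windows. Spreading the waiting over many edges to keep the buffers small is also their idea. From~\cite{Rot13} we take the idea that a crossing time should depend only on a few random choices made nearby on the path. Repeated halving with the Local Lemma and summable relative errors is a standard technique in graph colouring, see e.g.\ Alon~\cite{Alo92}. What we believe to be new is the real-valued delay of Section~\ref{sec:routing}, which is uniform, slowly varying and local at the same time.

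Other work pursues algorithms and constants. Leighton, Maggs and Richa~\cite{LMR99} find an $O(C+D)$ schedule in polynomial time. Haeupler et al.~\cite{HMRST26} maintain one under insertions and deletions of paths, building on the proof in~\cite{Rot13}. More detailed analyses give makespan $39(C+D)$~\cite{Sch98}, $24(C+D)$~\cite{PW11} and $6.73(C+D)$~\cite{HS19}, and Scheideler~\cite{Sch98} shows that makespan $O(C+D)$ is possible with buffers of size $2$. We do not recover these refinements.

\subsection{Organisation}

Section~\ref{sec:prelim} states the two textbook facts that we use. Section~\ref{sec:routing} proves the halving lemma and derives a schedule in which $O(1)$ packets share an edge at a time. Section~\ref{sec:buffers} makes this schedule feasible and bounds its buffers. The lower bound in Section~\ref{sec:lower} is independent of the rest.

\section{Preliminaries}\label{sec:prelim}

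The first tool is \emph{Hoeffding's inequality}.

\begin{lemma}[\cite{Hoe63}]\label{lem:hoeffding}
If $X$ is a sum of at most $n$ independent random variables with values in $[0,1]$, then $\Pr[X\ge \E[X]+\lambda]\le \exp(-2\lambda^2/n)$ for all $\lambda>0$.
\end{lemma}

The second is the symmetric \emph{Lov\'asz Local Lemma}.

\begin{lemma}[\cite{EL75}, see also \cite{AS08}]\label{lem:lll}
Consider finitely many events, each determined by a subset of a family of independent random variables. Suppose that each event has probability at most $p$ and shares variables with at most $d$ other events, where $d\ge1$. If $4pd\le 1$, then with positive probability none of the events occurs.
\end{lemma}

\section{$O(\textrm{congestion}+\textrm{dilation})$ routing}\label{sec:routing}

A \emph{crossing} is a pair $(i,j)$ with $1\le j\le |P_i|$. It is a crossing \emph{of $e$} if $e$ is the $j$th edge of $P_i$. A \emph{timetable} $\tau$ assigns a real number $\tau(i,j)$ to every crossing, which we think of as the planned time. For real $m\ge1$, we call $\tau$ \emph{$m$-sparse} if for every edge $e$ and every $a\in\mathbb{R}$,
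\[
 \big|\{\text{crossings $(i,j)$ of $e$} \;:\; \tau(i,j)\in[a,a+m)\}\big| \;\le\; m+m^{2/3}.
\]
Every timetable is $C$-sparse. Our goal is an $O(1)$-sparse timetable in which all packets move at a steady pace.

We first describe the random delay $\delta$ for a given $m\ge 1$. Take a circle of circumference $2m$, that is, the real numbers modulo $2m$. Each packet $i$ picks points $x_{i,0},x_{i,1},\ldots$ on the circle, all uniformly and independently. As the packet advances along its path, a token moves clockwise from each of these points to the next, taking $m^2$ edges for each trip. The delay is the token's current distance from the point $0$.

Formally, write $j=(b+f)\,m^2$ with $b\in\mathbb{Z}$ and $f\in[0,1)$. Let $y_{i,b}\in[0,2m)$ be the length of the clockwise arc from $x_{i,b}$ to $x_{i,b+1}$, and put
\[
 \delta(i,j):=\text{the distance on the circle between $0$ and } x_{i,b}+f\cdot y_{i,b}.
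\]
This delay has three properties.
\begin{enumerate}
\item[(A)] \emph{Each $\delta(i,j)$ is uniformly distributed on $[0,m]$.} Whatever the value of $x_{i,b}$, the length $y_{i,b}$ is uniform on $[0,2m)$, so the two are independent. Hence $x_{i,b}+f\cdot y_{i,b}$ is a uniform point of the circle.
\item[(B)] \emph{Always $|\delta(i,j+1)-\delta(i,j)|\le 2/m$.} For real $j$ the token moves continuously, with speed at most $2m/m^2$.
\item[(C)] \emph{Each $\delta(i,j)$ is determined by two points of packet $i$, and each point is used by at most $3m^2$ crossings.} Indeed, $x_{i,b}$ is used only if $(b-1)m^2\le j<(b+1)m^2$.
\end{enumerate}
The circle is there for the sake of (A). Interpolating linearly between random numbers in $[0,m]$ would give (B) and (C), but the delay would favour the middle of the range.

Fix a large absolute constant $\Delta$; the value $\Delta=10^{15}$ will do. The next lemma contains all the work.

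\begin{lemma}\label{lem:halving}
Let $m\ge\Delta$ and let $\tau$ be $m$-sparse. Then for some outcome of the random delay $\delta$, the timetable $\tau+\delta$ is $\frac m2$-sparse.
\end{lemma}

\begin{proof}
For an edge $e$ and an integer $t$, let $X(e,t)$ be the number of crossings of $e$ whose new time $\tau+\delta$ lies in $I_t:=[t,\,t+\frac m2+1)$. Every interval $[a,a+\frac m2)$ is contained in $I_{\lfloor a\rfloor}$. So it suffices to avoid all the bad events
\[
 A(e,t):\qquad X(e,t)>\tfrac m2+\left(\tfrac m2\right)^{2/3}.
\]
Only crossings of $e$ whose old time $\tau$ lies in $[t-m,t+m)$ can contribute to $X(e,t)$. Let $Q(e,t)$ be the set of these crossings. Sparsity gives $|Q(e,t)|\le 2(m+m^{2/3})\le 4m$. We discard the events with $Q(e,t)=\emptyset$, which cannot occur, and finitely many events remain.

\emph{Probability.} By (A), the new time of a crossing $(i,j)$ has density $\frac1m$ at $s$ if $\tau(i,j)\in[s-m,s)$, and density $0$ otherwise. By sparsity, the densities of all crossings of $e$ sum to at most $1+m^{-1/3}$ at every point $s$. Integrating over $I_t$ gives
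\[
 \E[X(e,t)]\;\le\;\left(\tfrac m2+1\right)\left(1+m^{-1/3}\right)\;\le\;\tfrac m2+0.52\,m^{2/3}.
\]
Since $2^{-2/3}>0.62$, the event $A(e,t)$ requires $X(e,t)$ to exceed its mean by $0.1\,m^{2/3}$. No path uses $e$ twice, so the crossings in $Q(e,t)$ belong to different packets and have independent delays. Lemma~\ref{lem:hoeffding} yields
\[
 \Pr[A(e,t)]\;\le\;\exp\Big(-\frac{2\,(0.1\,m^{2/3})^2}{4m}\Big)\;=\;e^{-m^{1/3}/200}\;=:\;p.
\]

\emph{Dependence.} By (C), the event $A(e,t)$ is determined by at most $2|Q(e,t)|\le 8m$ of the random points, and each point is used by at most $3m^2$ crossings. Each crossing lies in at most $2m+1\le 3m$ of the sets $Q(\cdot,\cdot)$. Thus $A(e,t)$ shares points with at most $d:=72m^4$ other events.

For $m\ge\Delta$ we have $4pd\le1$, and Lemma~\ref{lem:lll} completes the proof.
\end{proof}

Iterating the lemma gives a schedule that is feasible up to a constant factor. We call its time units \emph{rounds}, and we put $N:=2\Delta$.

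\begin{theorem}\label{thm:load}
One can assign a round $r(i,j)\in\{1,2,\ldots\}$ to every crossing such that
\begin{enumerate}
\item[a)] $r(i,j)\le 2C+\frac32 j$;
\item[b)] $r(i,j+1)-r(i,j)\in\{1,2\}$, i.e.\ a packet waits at most one round between consecutive edges;
\item[c)] every edge has at most $N$ crossings in each round.
\end{enumerate}
\end{theorem}

\begin{proof}
Start from the $C$-sparse timetable $(i,j)\mapsto\frac32 j$. Apply Lemma~\ref{lem:halving} for $m=C,\frac C2,\frac C4,\ldots$ as long as $m\ge\Delta$. The final timetable $\tau$ is $m^*$-sparse for some $1\le m^*<\Delta$. The values of $m$ that were used satisfy $\sum m\le 2C$ and $\sum\frac2m\le\frac4\Delta\le\frac12$. Each delay lies in $[0,m]$ and satisfies (B), so
\[
 \tfrac32 j\;\le\;\tau(i,j)\;\le\;\tfrac32 j+2C
 \qquad\text{and}\qquad
 1\;\le\;\tau(i,j+1)-\tau(i,j)\;\le\;2 .
\]
Hence $r(i,j):=\lfloor\tau(i,j)\rfloor$ is positive and satisfies a) and b). The crossings in round $r$ have their times in $[r,r+1)\subseteq[r,r+m^*)$. So each edge has at most $2m^*\le N$ of them, which is c).
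\end{proof}

\section{Constant size edge buffers}\label{sec:buffers}

It remains to stretch time in the usual way. Property b) then bounds the buffers, and we obtain the theorem of Leighton, Maggs and Rao.

\begin{theorem}\label{thm:main}
Every instance has a schedule with makespan at most $N\cdot(2C+\frac32D)=O(C+D)$ in which no edge buffer ever holds more than $3N=O(1)$ packets.
\end{theorem}

\begin{proof}
Take the rounds of Theorem~\ref{thm:load} and replace each by $N$ consecutive steps. By c), the crossings of an edge in one round can be given distinct steps of that round. By b), each packet crosses its edges in the right order. So the schedule is feasible, and a) bounds its makespan.

Consider a packet that is in the buffer of $e$ at some moment of round $r$. It crossed its previous edge in round $r$ or earlier. By b), it crosses $e$ in round $r$, $r+1$ or $r+2$. By c), there are at most $3N$ such packets.
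\end{proof}

\section{A $\frac43\cdot(C+D)$ lower bound}\label{sec:lower}

Fix $n\ge2$. The instance consists of one edge $(s,v_0)$ and $n$ copies of a gadget, which share only the node $v_0$. A gadget has a \emph{track} of edges $e_j=(v_{j-1},v_j)$ for $j=1,\ldots,n$, a loop at each of $v_1,\ldots,v_{n-1}$, and a separate \emph{feeder} path of $n$ edges that ends in $v_0$. It carries $n$ packets:
\begin{itemize}
\item One \emph{slow} packet crosses $(s,v_0)$ and then follows the track, taking every loop on the way.
\item Each of $n-1$ \emph{fast} packets follows the feeder and then the track, skipping the loops.
\end{itemize}
All paths have $D=2n$ edges, and $C=n$. The point is that each fast packet costs one step, whether it goes ahead of the slow packet, overtakes it, or stays behind it.

\begin{theorem}\label{thm:lower}
Every schedule for this instance has makespan at least $4n-2=\frac43(C+D)-2$, even with unbounded buffers.
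\end{theorem}

\begin{proof}
Some slow packet crosses $(s,v_0)$ in step $n$ or later, and we consider only its gadget. Let $t_j$ be the step in which this packet crosses $e_j$. Let $k_j$ be the number of fast packets that cross $e_j$ before it. No packet of the gadget can cross $e_1$ before step $n+1$, so $t_1-k_1\ge n+1$.

For $j<n$, at least $k_{j+1}-k_j$ fast packets cross $e_j$ after step $t_j$ and cross $e_{j+1}$ before step $t_{j+1}$. They cross $e_{j+1}$ in distinct steps from $\{t_j+2,\ldots,t_{j+1}-1\}$. Because of the loop we have $t_{j+1}\ge t_j+2$, so this set has exactly $t_{j+1}-t_j-2$ elements. Therefore
\[
 t_{j+1}-k_{j+1}\;\ge\;t_j-k_j+2 .
\]
By induction, $t_n-k_n\ge 3n-1$. Finally, $n-1-k_n$ fast packets cross $e_n$ after step $t_n$. So the makespan is at least $t_n+n-1-k_n\ge 4n-2$.
\end{proof}

Loops are not essential for a constant gap. Split each of $v_1,\ldots,v_{n-1}$ into two nodes, joined by one edge for the fast packets and by a two-edge path for the slow one, in place of the loop. The graph is then simple and acyclic, with $C=n$ and $D=3n-1$. The same proof with $3$ in place of $2$ gives makespan at least $5n-3=(\frac54-o(1))(C+D)$.

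\end{document}
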